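\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\smallbreak\noindent{\bf Remark.}\ }{\smallbreak}

\newcommand\N{\mathbb N}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\st[2]{\langle #1,#2\rangle}
\newcommand\num[1]{\underline{#1}}
\newcommand\kw[1]{\mathsf{#1}}
\newcommand\fix[1]{\mathsf{fix}(#1)}
\newcommand\coin[1]{\mathsf{coin}(#1)}
\newcommand\Arg[1]{\mathsf{arg}(#1)}
\newcommand\K{\mathcal K}
\newcommand\E{\mathcal E}
\newcommand\pol{\operatorname{\mathsf{pol}}}
\newcommand\ap{\sqsubseteq}

\title{Polynomial bounds on probabilities of convergence,\\ by counting steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
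\maketitle

\begin{abstract}
Ehrhard showed that a Krivine machine computes polynomial lower and upper
bounds on the probability of convergence of a ground type program of
probabilistic PCF with ground type inputs. His proof combines a new model of
linear logic with a reducibility argument. We give a proof which needs neither.
We attach to each state without fixpoints an explicit natural number which
decreases at every step, and we obtain both the correctness of the machine and
the bounds by induction on this number. The same number bounds the degree of
the polynomials.
\end{abstract}

\section*{Introduction}

Probabilistic coherence spaces (PCSs) interpret the programs of probabilistic
PCF as power series with non-negative coefficients~\cite{DE,EPT}. When a
program $M$ has integer inputs, its series expresses the probability of
convergence in terms of the distributions of these inputs. Recursion can make
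the series complicated, so one looks for simpler ones which enclose it.

Ehrhard~\cite{Ehr} obtains them as follows. The language has two uncatchable
errors, $\Omega$ for divergence and $\mho$ for convergence. Unfolding each
fixpoint of $M$ finitely many times, and cutting off with $\Omega$ or with
$\mho$, gives two terms $M^-\ap M\ap M^+$ without fixpoints. His theorem says
that on any term without fixpoints a Krivine machine produces a well-founded
tree, that the polynomial of this tree is the semantics of the term, and that
the polynomials of $M^-$ and $M^+$ bound the semantics of $M$ from below and
from above. For the bounds he equips PCSs with extensional structures and shows
that they form a model of linear logic. For the machine he uses reducibility,
with a pole, and sets of terms and of stacks at each type.

We prove this result (Theorem~\ref{th:main} and Proposition~\ref{prop:finite})
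from three observations.
\begin{itemize}
\item \emph{The machine has a clock.} Its rules, each with a ``$1+$'' inserted,
  can be read as a compositional definition of a natural number. This number
  decreases at every step, and it does not depend on the integers read from
  the inputs.
\item \emph{The machine is a system of equations.} The semantics solves this
  system, and so does the actual probability of convergence. This is all that
  we use about either.
\item \emph{Related states move in lock step.} If $M\ap M'$, the two runs take
  matching steps until the first is cut off by $\Omega$ or the second by
  $\mho$. At that point the required inequality is $0\le p$ or $p\le 1$.
\end{itemize}
The argument uses no logical relation, no extensional preorder above ground
type and no adequacy theorem. It also shows that the trees have finite height.
The clock adapts an idea of Gandy~\cite{Gandy}; we discuss our sources at the
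end of the paper.

Sections~\ref{sec:pcs} and~\ref{sec:pcf} recall the setting of~\cite{Ehr}, and
Section~\ref{sec:machine} contains the proof. Section~\ref{sec:higher}, on
which the proof does not depend, gives a direct argument for the monotonicity
theorem that~\cite{Ehr} establishes on the way.

\section*{Notations}
We write $\N^\top=\N\cup\{\top\}$, and $e_i$ for the Dirac distribution at
$i\in\N^\top$. Terms are taken up to renaming of bound variables. Throughout,
$V$ is a finite set of variables of ground type, also viewed as a typing
context.

\section{Probabilistic coherence spaces}\label{sec:pcs}

The following facts from~\cite{DE,EPT} are needed to define the semantics. A
PCS $X$ comes with a set $\mathsf PX$ of non-negative vectors indexed by a
countable set. For the coordinatewise order $\le$, this set has least element
$0$ and has lubs of increasing sequences. A morphism from $X$ to $Y$ is a
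vector of power series with non-negative coefficients which maps $\mathsf PX$
into $\mathsf PY$; it is determined by this function. These morphisms form a
cartesian closed category, in which $\mathsf P(X\Rightarrow Y)$ is the set of
morphisms from $X$ to $Y$ and evaluation is application. Application is
Scott continuous in each argument, and the least fixpoint operator
$g\mapsto\sup_k g^k(0)$ is a morphism.

The ground type is interpreted by the set $D_\iota$ of subprobability
distributions on $\N^\top$. For $u\in D_\iota$ and sequences $a\in[0,1]^\N$ and
$h\in D_\iota^\N$, put
\[
  u*a=u_\top+\sum_n u_na_n\in[0,1],\qquad
  u\triangleright h=u_\top e_\top+\sum_n u_nh_n\in D_\iota .
\]
Exchanging two sums gives
\begin{equation}\label{eq:assoc}
  (u\triangleright h)*a=u*(h_n*a)_n .
\end{equation}
We write $u\ap v$ when $u*a\le v*a$ for all $a\in[0,1]^\N$. The worst $a$ is
the indicator of $\{n\mid u_n>v_n\}$, so this means
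$\sum_{u_n>v_n}(u_n-v_n)\le v_\top-u_\top$, which is the definition used
in~\cite{Ehr}. A \emph{valuation} is a family $\vec u=(u(x))_{x\in V}$ of
elements of $D_\iota$. Valuations are compared componentwise.

\section{Probabilistic PCF with errors}\label{sec:pcf}

Types are given by $\sigma::=\iota\mid\sigma\Rightarrow\tau$. It saves cases to
present the four constructs which evaluate an integer through \emph{frames}.
For a frame $F$, the table defines a term $F[M]$, and the term $F_n$ with which
the computation continues when $M$ returns $n$.
\[
\begin{array}{c|cccc}
F & \kw{succ} & \kw{pred} & \kw{if}(P,Q) & \kw{let}(x,P)\\ \hline
F[M] & \kw{succ}(M) & \kw{pred}(M) & \kw{if}(M,P,Q) & \kw{let}(x,M,P)\\
F_n & \num{n+1} & \num{\max(n-1,0)} & P\text{ if }n=0,\text{ else }Q & P[\num n/x]
\end{array}
\]
Here $M$, $P$, $Q$, $x$ and $F[M]$ all have type $\iota$. The terms are
\[
  M::=x\mid\num n\mid\Omega\mid\mho\mid\coin r\mid F[M]\mid(M)N
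  \mid\lambda x^\sigma M\mid\fix M ,
\]
where $n\in\N$ and $r\in[0,1]\cap\mathbb Q$. The constants have type $\iota$,
and the remaining typing rules are those of PCF. We call \emph{fix-free}
anything in which $\kw{fix}$ does not occur.\footnote{We spell out a few
standard clauses left implicit in~\cite{Ehr}, such as reduction in the function
part of an application and the machine rules which push $\kw{succ}$,
$\kw{pred}$ and $\kw{if}$.}

\subsection{Operational semantics}
Stacks are given by $\pi::=\epsilon\mid F\cdot\pi\mid\Arg N\cdot\pi$. They act
as evaluation contexts:
\[
  \epsilon[M]=M,\qquad (F\cdot\pi)[M]=\pi[F[M]],\qquad
  (\Arg N\cdot\pi)[M]=\pi[(M)N].
\]
Weak head reduction takes place in any context $\pi[\,]$. With probability $1$
it replaces $F[\num n]$ by $F_n$, $F[\Omega]$ by $\Omega$, $F[\mho]$ by $\mho$,
$(\lambda x^\sigma M)N$ by $M[N/x]$, and $\fix M$ by $(M)\fix M$. It replaces
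$\coin r$ by $\num0$ with probability $r$ and by $\num1$ with probability
$1-r$. A closed term $N:\iota$ thus has a distribution $d(N)\in D_\iota$, where
$d(N)_n$ is the probability of reaching $\num n$ and $d(N)_\top$, the
\emph{probability of convergence}, is that of reaching $\mho$.

\subsection{An approximation relation on terms}
Let $\Omega_\iota=\Omega$ and
$\Omega_{\sigma\Rightarrow\tau}=\lambda x^\sigma\Omega_\tau$, and define
$\mho_\sigma$ likewise. The relation $\ap$, between terms of the same type in
the same context, is generated by three groups of rules.
\begin{itemize}
\item[(B)] \emph{Bounds.} $\Omega_\sigma\ap M$ and $M\ap\mho_\sigma$, for
  $M:\sigma$.
\item[(C)] \emph{Congruence.} Each variable and each constant is related to
  itself, and each term constructor preserves $\ap$.
\item[(U)] \emph{Unfolding.} Assume $P\ap P'$. If $\fix P\ap N'$ then
  $\fix P\ap(P')N'$. If $N\ap\fix{P'}$ then $(P)N\ap\fix{P'}$.
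\end{itemize}
By (C) the relation is reflexive. Two frames, stacks or (below) states are
related when they have the same shape and their corresponding terms are related.

Let $M_k$ be obtained from $M$ by replacing, from the inside out, each $\fix P$
of type $\sigma$ with $(P)\cdots(P)\Omega_\sigma$, where $P$ occurs $k$ times.
Define $M^k$ in the same way with $\mho_\sigma$. These terms are fix-free, and
$M_k\ap M\ap M^k$ by induction on $M$, using (B) once and (U) $k$ times at each
fixpoint.

\begin{remark}
In~\cite{Ehr} the rules (B) are listed for $\sigma=\iota$ only. Our relation is
larger, which strengthens the theorem. The extra instances are needed to derive
$M_k\ap M\ap M^k$ when recursion occurs at a function type.
\end{remark}

\begin{lemma}\label{lem:subst}
If $M\ap M'$ and $N\ap N'$ then $M[N/x]\ap M'[N'/x]$. In particular, $F\ap F'$
implies $F_n\ap F'_n$.
\end{lemma}
\begin{proof}
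In a derivation of $M\ap M'$, substitute $N$ for $x$ in all left-hand sides and
$N'$ for $x$ in all right-hand sides. The axioms $x\ap x$ become $N\ap N'$, and
every other step remains an instance of its rule.
\end{proof}

\subsection{Denotational semantics}
Let $D_{\sigma\Rightarrow\tau}$ be the set of morphisms from $D_\sigma$ to
$D_\tau$. For an environment $\rho$, the element $\sem M\rho$ is given by
\begin{gather*}
  \sem x\rho=\rho(x),\quad \sem{\num n}\rho=e_n,\quad \sem\Omega\rho=0,\quad
  \sem\mho\rho=e_\top,\quad \sem{\coin r}\rho=re_0+(1-r)e_1,\\
  \sem{F[M]}\rho=\sem M\rho\triangleright(\sem{F_n}\rho)_n,\qquad
  \sem{(M)N}\rho=(\sem M\rho)(\sem N\rho),\\
  (\sem{\lambda x^\sigma M}\rho)(v)=\sem M\rho[x\mapsto v],\qquad
  \sem{\fix M}\rho=\sup\nolimits_k(\sem M\rho)^k(0).
\end{gather*}
For $F=\kw{let}(x,P)$, read $\sem{F_n}\rho$ as $\sem P\rho[x\mapsto e_n]$. The
two agree by the usual substitution property
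$\sem{M[N/x]}\rho=\sem M\rho[x\mapsto\sem N\rho]$. Each $\sem M$ is a morphism,
since $\triangleright$ is given by power series with non-negative coefficients.
These are the same power series as in~\cite{Ehr}.

\section{Bounding probabilities of convergence with a Krivine machine}
\label{sec:machine}

\subsection{The machine and its polynomials}
A \emph{state} is a pair $q=\st M\pi$ such that $V\vdash\pi[M]:\iota$. By
typing, if $M:\iota$ then $\pi$ consists of frames only, and otherwise $\pi$
begins with an argument. The deterministic steps are
\begin{align*}
  \st{F[M]}\pi&\to\st M{F\cdot\pi} &
  \st{\num n}{F\cdot\pi}&\to\st{F_n}\pi\\
  \st{(M)N}\pi&\to\st M{\Arg N\cdot\pi} &
  \st{\lambda x^\sigma M}{\Arg N\cdot\pi}&\to\st{M[N/x]}\pi\\
  \st{\fix M}\pi&\to\st M{\Arg{\fix M}\cdot\pi}.
\end{align*}
Every other state is either $\st{\num n}\epsilon$ or $\st A\pi$, where $A$ is
an \emph{atom}: one of $\Omega$, $\mho$, $\coin r$, or a variable of $V$. The
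machine is the function $\K$, a priori partial, given by $\K(q)=\K(q')$ when
$q\to q'$ and by
\begin{gather*}
  \K\st{\num n}\epsilon=\K\st\Omega\pi=0,\qquad \K\st\mho\pi=1,\qquad
  \K\st{\coin r}\pi=[\,r\cdot\K\st{\num0}\pi,\ (1-r)\cdot\K\st{\num1}\pi\,],\\
  \K\st x\pi=x\triangleleft\mathcal S,\quad\text{where }
  \mathcal S(\top)=1\text{ and }\mathcal S(n)=\K\st{\num n}\pi .
\end{gather*}
Its values are well-founded trees with leaves $0$ and $1$, binary nodes, and
nodes $x\triangleleft\mathcal S$ with one child for each $i\in\N^\top$. A tree
defines a series in indeterminates $x(i)$, by $\pol(0)=0$, $\pol(1)=1$ and
\[
  \pol[\,r\cdot S,\ r'\cdot S'\,]=r\pol(S)+r'\pol(S'),\qquad
  \pol(x\triangleleft\mathcal S)=\sum_{i\in\N^\top}x(i)\pol(\mathcal S(i)).
\]
Each coefficient in the last sum is a finite sum, because a monomial has
finitely many factors. We evaluate a series at $\vec u$ by setting
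$x(i)=u(x)_i$.

Following~\cite{Ehr}, we call a series a \emph{polynomial} if, for each finite
$I\subseteq\N^\top$, only finitely many of its monomials have all their indices
in $I$. A tree of finite height $h$ has a series of degree at most $h$, which
is therefore a polynomial.

\subsection{A clock}
Define sets $C_\sigma$ and $W_\sigma$ by
\[
  C_\iota=\N,\qquad C_{\sigma\Rightarrow\tau}=W_\sigma\times C_\tau,\qquad
  W_\sigma=\text{the set of all functions }C_\sigma\to\N .
\]
An element of $C_\sigma$ records the cost of a stack, and an element of
$W_\sigma$ turns this cost into a running time. Let $M:\sigma$ be fix-free, and
let $\eta$ give each free variable of type $\tau$ a value in $W_\tau$. We
define $|M|_\eta\in W_\sigma$, together with $|F|_\eta\colon\N\to\N$ for frames:
\begin{align*}
  |x|_\eta(c)&=\eta(x)(c) &
  |\Omega|_\eta(c)=|\mho|_\eta(c)=|\coin r|_\eta(c)&=1+c\\
  |\num n|_\eta(c)&=c &
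  |\kw{succ}|_\eta(c)=|\kw{pred}|_\eta(c)&=1+c\\
  |F[M]|_\eta(c)&=1+|M|_\eta(|F|_\eta(c)) &
  |\kw{if}(P,Q)|_\eta(c)&=1+\max(|P|_\eta(c),|Q|_\eta(c))\\
  |(M)N|_\eta(c)&=1+|M|_\eta(|N|_\eta,c) &
  |\kw{let}(x,P)|_\eta(c)&=1+|P|_{\eta[x\mapsto\mathrm{id}]}(c)\\
  |\lambda x^\sigma M|_\eta(w,c)&=1+|M|_{\eta[x\mapsto w]}(c).
\end{align*}
Each clause depends on the subterms only through their values, so induction on
$M$ gives
\begin{equation}\label{eq:clocksubst}
  |M[N/x]|_\eta=|M|_{\eta[x\mapsto|N|_\eta]} .
\end{equation}
From now on we take $\eta(x)(c)=1+c$ for all $x\in V$ and drop the subscript.
For fix-free stacks and states, put
\[
  |\epsilon|=0,\qquad |F\cdot\pi|=|F|(|\pi|),\qquad
  |\Arg N\cdot\pi|=(|N|,|\pi|),\qquad |\st M\pi|=|M|(|\pi|)\in\N .
\]

\begin{lemma}\label{lem:clock}
Let $q$ be a fix-free state. Assume that $q\to q'$, or that $q=\st A\pi$ for an
atom $A$ and $q'=\st{\num n}\pi$. Then $q'$ is fix-free and $|q'|<|q|$.
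\end{lemma}
\begin{proof}
No step creates a $\kw{fix}$. Put $c=|\pi|$. Unfolding the definitions, we get
\begin{align*}
  |\st A\pi|&=1+c=1+|\st{\num n}\pi|,\\
  |\st{F[M]}\pi|&=1+|M|(|F|(c))=1+|\st M{F\cdot\pi}|,\\
  |\st{(M)N}\pi|&=1+|M|(|N|,c)=1+|\st M{\Arg N\cdot\pi}|,\\
  |\st{\lambda x^\sigma M}{\Arg N\cdot\pi}|
    &=1+|M|_{\eta[x\mapsto|N|]}(c)=1+|\st{M[N/x]}\pi|,\\
  |\st{\num n}{F\cdot\pi}|&=|F|(c)\ge1+|F_n|(c)=1+|\st{F_n}\pi| .
\end{align*}
The fourth line uses~\eqref{eq:clocksubst}. So does the fifth when $F$ is a
$\kw{let}$, together with the fact that $|\num n|=\mathrm{id}$ for every $n$.
\end{proof}

\subsection{The equations of the machine}
Let $\vec u$ be a valuation. A \emph{$\vec u$-solution} is a function $f$ from
all states, fix-free or not, to $[0,1]$ such that
\begin{itemize}
\item[(E1)] $f(q)=f(q')$ whenever $q\to q'$, and $f\st{\num n}\epsilon=0$;
\item[(E2)] $f\st A\pi=\sem A\vec u*(f\st{\num n}\pi)_n$ for every atom $A$.
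\end{itemize}
Written out for the four kinds of atom, the right-hand side of (E2) is
\[
  0,\qquad 1,\qquad rf\st{\num0}\pi+(1-r)f\st{\num1}\pi,\qquad
  u(x)_\top+\sum_nu(x)_nf\st{\num n}\pi .
\]
So (E1) and (E2) are the defining equations of $\pol\circ\,\K$, evaluated at
$\vec u$.

\begin{lemma}\label{lem:solutions}
The function $\st M\pi\mapsto(\sem{\pi[M]}\vec u)_\top$ is a $\vec u$-solution.
So is $\st M\pi\mapsto d(\pi[M][\vec N/V])_\top$, for any closed terms
$\vec N=(N_x)_{x\in V}$ such that $d(N_x)=u(x)$.
\end{lemma}
\begin{proof}
A step $\to$ either leaves $\pi[M]$ unchanged or performs on it a reduction of
probability $1$, which replaces $F[\num n]$, $(\lambda x^\sigma P)N$ or
$\fix P$ by a term with the same semantics. Both functions vanish on
$\st{\num n}\epsilon$. This gives (E1).

Let $f$ be the first function. We prove (E2) with any $M:\iota$ in place of
$A$, by induction on $\pi$. For $\epsilon$, both sides are
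$(\sem M\vec u)_\top$. For $F\cdot\pi$, put $a=(f\st{\num m}\pi)_m$. By (E1),
the inductive hypothesis and~\eqref{eq:assoc},
\[
  f\st M{F\cdot\pi}=f\st{F[M]}\pi=\sem{F[M]}\vec u*a
  =\sem M\vec u*(\sem{F_n}\vec u*a)_n ,
\]
and $\sem{F_n}\vec u*a=f\st{F_n}\pi=f\st{\num n}{F\cdot\pi}$ by the inductive
hypothesis and (E1) again.

For the second function, substitute $\vec N$ everywhere. The atom $A$ becomes a
closed term whose distribution is $\sem A\vec u$, and a reduction of $\pi[A]$
begins by reducing this term. If it reaches $\num n$, the reduction continues
from $\pi[\num n]$. If it reaches $\Omega$ or $\mho$, that constant erases the
frames of $\pi$ and is the final result. Summing over these outcomes gives (E2).
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f$ be a $\vec u$-solution and $f'$ a $\vec v$-solution, with
$\vec u\ap\vec v$. If $q\ap q'$ and one of $q,q'$ is fix-free, then
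$f(q)\le f'(q')$.
\end{lemma}
\begin{proof}
Choose a side which is fix-free and argue by induction on its clock, using
Lemma~\ref{lem:clock}. Write $q=\st M\pi$ and $q'=\st{M'}{\pi'}$, and consider
the last rule in a derivation of $M\ap M'$.

Suppose that it is (B). If $M=\Omega_\sigma$, then $q$ pops its arguments and
reaches a state with term $\Omega$, so $f(q)=0$. Likewise $f'(q')=1$ if
$M'=\mho_\sigma$. In both cases we are done.

Suppose that $M=M'$ is an atom $A$. Then $\sem A\vec u\ap\sem A\vec v$, and
$f\st{\num n}\pi\le f'\st{\num n}{\pi'}$ for all $n$ by the inductive
hypothesis. Hence, by (E2),
\[
  f(q)=\sem A\vec u*(f\st{\num n}\pi)_n
  \le\sem A\vec v*(f'\st{\num n}{\pi'})_n=f'(q').
\]
If $q=q'=\st{\num n}\epsilon$, both values are $0$.

In every remaining case $q\to q_1$ and $q'\to q'_1$ with $q_1\ap q'_1$, so (E1)
and the inductive hypothesis conclude. For (C), the two states either push
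related items, or pop related items and Lemma~\ref{lem:subst} applies. For the
first rule of (U) we have
\[
  \st{\fix P}\pi\to\st P{\Arg{\fix P}\cdot\pi},\qquad
  \st{(P')N'}{\pi'}\to\st{P'}{\Arg{N'}\cdot\pi'},
\]
and the new states are related precisely by the premises $P\ap P'$ and
$\fix P\ap N'$. The second rule of (U) is symmetric.
\end{proof}

\subsection{The main theorem}
We write $p_M$ for $\pol(\K\st M\epsilon)$.

\begin{theorem}\label{th:main}
Let $V\vdash M:\iota$.
\begin{enumerate}
\item If $M$ is fix-free, then $\K\st M\epsilon$ is a well-defined tree of
  height at most $|M|(0)$. Its series $p_M$ is a polynomial of degree at most
  $|M|(0)$, and it is the $\top$-component of $\sem M$:
  \[
    p_M(\vec u)=(\sem M\vec u)_\top\quad\text{for every valuation }\vec u .
  \]
  Moreover, $\vec u\ap\vec v$ implies $p_M(\vec u)\le p_M(\vec v)$.
\item If $M^-\ap M\ap M^+$ with $M^-$ and $M^+$ fix-free, then
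  \[
    p_{M^-}(\vec u)\le(\sem M\vec u)_\top\le p_{M^+}(\vec u)
    \quad\text{for every valuation }\vec u .
  \]
\end{enumerate}
If $\vec N$ are closed terms with $d(N_x)=u(x)$, both displays also hold with
$(\sem M\vec u)_\top$ replaced by the probability that $M[\vec N/V]$ reduces to
$\mho$.
\end{theorem}
\begin{proof}
Let $f$ be either of the $\vec u$-solutions of Lemma~\ref{lem:solutions}, so
that $f\st M\epsilon$ is the quantity to be computed or bounded.

Let $q$ be fix-free. By Lemma~\ref{lem:clock}, the clause defining $\K(q)$
calls $\K$ only on fix-free states with a smaller clock. By induction on $|q|$,
the tree $\K(q)$ is therefore defined and has height at most $|q|$. The same
induction gives $\pol(\K(q))(\vec u)=f(q)$, since both sides obey (E1) and
(E2). Take $q=\st M\epsilon$. Then $p_M$ and the $\top$-component of $\sem M$
are morphisms with the same function, so they are equal as series. The
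monotonicity of $p_M$ is Lemma~\ref{lem:compare} with $q=q'=\st M\epsilon$.
This proves~(1).

For (2), Lemma~\ref{lem:compare} with $f'=f$ gives
$f\st{M^-}\epsilon\le f\st M\epsilon\le f\st{M^+}\epsilon$. By (1), the outer
terms are $p_{M^-}(\vec u)$ and $p_{M^+}(\vec u)$.
\end{proof}

\subsection{Application}
The theorem applies to $M^-=M_k$ and $M^+=M^k$, for any $k$. The resulting
polynomials may still involve infinitely many indeterminates. To make them
finite, fix a finite $J\subseteq\N$. For $u\in D_\iota$, let $u_J$ be obtained
by discarding the mass on $\N\setminus J$, and $u^J$ by moving that mass to
$\top$. We apply these operations to valuations componentwise.

\begin{proposition}\label{prop:finite}
Under the hypotheses of Theorem~\ref{th:main}(2),
\[
  p_{M^-}(\vec u_J)\le(\sem M\vec u)_\top\le p_{M^+}(\vec u^J).
\]
Both bounds are $\ap$-monotone in $\vec u$. They are ordinary finite
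polynomials in the coordinates of $\vec u_J$ and of $\vec u^J$ respectively,
computable from $M^-$, $M^+$ and $J$.
\end{proposition}
\begin{proof}
We have $u_J*a=u*a'$ and $u^J*a=u*a''$, where $a'$ and $a''$ agree with $a$ on
$J$ and are equal to $0$ and to $1$ respectively outside $J$. Hence
$u_J\ap u\ap u^J$, and both operations are monotone. The inequalities and the
monotonicity now follow from Theorem~\ref{th:main}. Since $u_J$ and $u^J$
vanish outside $J\cup\{\top\}$, the machine need only explore these branches of
each node $x\triangleleft\mathcal S$. The run is then finitely branching, and
its length is bounded by the clock.
\end{proof}

\begin{example}
Let $M=\fix{\lambda y^\iota\,\kw{if}(x,\mho,\kw{if}(\coin{\frac12},\num0,y))}$.
Put $\alpha=x(\top)+x(0)$ and $\beta=\frac12\sum_{n\ge1}x(n)$. The machine
gives $p_{M_k}=\alpha\sum_{i<k}\beta^i$ and $p_{M^k}=p_{M_k}+\beta^k$, so the
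two bounds are within $2^{-k}$ of each other on every input.
\end{example}

\section{The extensional preorder at higher types}\label{sec:higher}

In~\cite{Ehr} the bounds are deduced from a monotonicity theorem which holds at
all types and for terms with fixpoints. We did not need it, but it too can be
proved without linear logic.

Let $\E_\iota=D_\iota$, preordered by $\ap$. Let $\E_{\sigma\Rightarrow\tau}$
be the set of those $g\in D_{\sigma\Rightarrow\tau}$ which restrict to a
monotone map $\E_\sigma\to\E_\tau$, preordered pointwise on $\E_\sigma$. These
are the extensional elements and the extensional preorder of~\cite{Ehr}. An
environment is \emph{extensional} if all its values are.

\begin{theorem}
For $M:\sigma$, the map $\rho\mapsto\sem M\rho$ sends extensional environments
monotonically to $\E_\sigma$. If $M\ap M'$ then $\sem M\rho\ap\sem{M'}\rho$ for
every extensional $\rho$.
\end{theorem}
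\begin{proof}
First, $\E_\sigma$ has least element $\sem{\Omega_\sigma}=0$ and greatest
element $\sem{\mho_\sigma}$, and both $\E_\sigma$ and $\ap$ are closed under
lubs of $\le$-increasing sequences. At type $\iota$ this holds because $0*a=0$,
$e_\top*a=1$ and $u\mapsto u*a$ preserves such lubs. It passes pointwise to
function types.

Next, application, $\triangleright$ and the least fixpoint operator preserve
extensional elements and are monotone on them. For application this is the
definition, and for $\triangleright$ it follows from~\eqref{eq:assoc}. For
fixpoints, if $g\ap g'$ in $\E_{\sigma\Rightarrow\sigma}$, then
$g^k(0)\ap g'^k(0)$ in $\E_\sigma$ by induction on $k$, and we take lubs.

The first claim follows by induction on $M$. For an abstraction, the inductive
hypothesis applied to the bound variable gives membership in $\E_\sigma$, and
applied to the other variables it gives monotonicity. The second claim follows
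by induction on the derivation. For (B), use the least and greatest elements.
For (C), use the monotonicity of the three operations and, for an abstraction,
the pointwise definition of $\ap$. The rules (U) reduce to the monotonicity of
application, because $\sem{\fix P}=\sem{(P)\fix P}$.
\end{proof}

\section*{Related work and conclusion}
The language, the preorder on $D_\iota$, the relation $\ap$, the machine and
the statements proved here are Ehrhard's~\cite{Ehr}, apart from the bound on
the height and the extension of (B) to all types. We know of no other proof of
his theorem. Section~\ref{sec:higher} is his argument with the linear structure
removed. We have not reproved that extensional PCSs form a model of linear
logic, a fact of independent interest on which the approximation theorem turns
out not to depend.

Proving termination by interpreting terms as functionals over $\N$ is Gandy's
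method~\cite{Gandy}, developed by de Vrijer~\cite{dV} and van de
Pol~\cite{vdP}. The sets $C_\sigma$ and $W_\sigma$ are those of the
continuation semantics of Streicher and Reus~\cite{SR}, with $\N$ as the set of
answers. The work closest to our clock is that of Barrett, Heijltjes and
McCusker~\cite{BHM}, whose Gandy-style measure counts the steps of a stack
machine. They aim at strong normalization and so work with monotone
functionals. Our machine never reduces inside an argument, so arbitrary
functions suffice and there is no invariant to verify.

Following a term and its finite unfoldings along a computation is the usual
syntactic route to unwinding theorems, see~\cite{Pitts} and, for a recent
instance, \cite{MP}. Lemma~\ref{lem:compare} is a quantitative and two-sided
version of this idea. For first-order programs with loops, upper bounds from
finite unrolling appear in the residual mass semantics of Zaiser, Murawski and
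Ong~\cite{ZMO}. For probabilistic recursion schemes, Kobayashi, Dal Lago and
Grellois~\cite{KDG} compute upper bounds at order two, and Dal Lago, Fiorillo
and Pistone~\cite{DFP} identify a class of programs whose generating functions
are algebraic.

Ehrhard remarks that his reducibility argument would extend to the recursor of
G\"odel's System~T. A clock in $\N$ cannot do so, since the length of a run may
then grow with the integers read. It would be natural to try ordinal values
instead.

\end{document}
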